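# The sharp range of spherical asymptotic cones of four-manifolds with nonnegative Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou proved that for every finite $\Gamma<O(4)$ acting freely on $S^3$ there is some $\delta>0$ such that $C(S^3_\delta/\Gamma)$ is the asymptotic cone of a complete 4-manifold with $\mathrm{Ric}\ge0$. He asked for the supremum of such $\delta$. We show that every $\delta<1$ occurs, so the supremum is always $1$. We also remove the freeness assumption: the conclusion holds exactly when $\Gamma\subset SO(4)$. In particular, $\mathbb R^4/\Gamma$ is a noncollapsed Ricci limit if and only if $\Gamma\subset SO(4)$.

## 1. Introduction

Let $S^3_\delta$ be the round sphere of radius $\delta$, and $C(Y)$ the metric cone over $Y$. A *noncollapsed Ricci limit* is a pointed Gromov–Hausdorff limit of complete smooth 4-manifolds with a uniform lower Ricci bound and a uniform positive lower bound on the volume of the unit ball at the base point.

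### Previous results

For finite $\Gamma<O(4)$ acting freely on $S^3$, Zhou [Zh] defined
$$\delta_\Gamma=\sup\{\delta:\ C(S^3_\delta/\Gamma)\text{ is the asymptotic cone of a complete }(M^4,g)\text{ with }\mathrm{Ric}\ge0\}.$$
Necessarily $\delta_\Gamma\le1$. Zhou's main theorem is that $\delta_\Gamma>0$. He asked for the value of $\delta_\Gamma$, and for which groups it equals $1$ [Zh, Question 1.2].

- The Ricci-flat spaces of Kronheimer [Kr], Şuvaina [Su] and Wright [Wr] give $\delta_\Gamma=1$ for subgroups of $SU(2)$ and for cyclic groups of type $\frac1{dn^2}(1,dnm-1)$.
- De Borbon and Spotti [dBS] constructed Ricci-flat metrics asymptotic to $\mathbb R^4/\Gamma$ for every freely acting $\Gamma$. In general these have cone singularities along surfaces.
- Semola [Se, Proposition 2.1] extended Zhou's theorem to cross-sections that are noncollapsed limits of 3-manifolds with $\mathrm{Ric}\ge2$. The cross-section must again be shrunk by an unspecified factor.
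- Deruelle's expanding solitons [De] realize smooth, simply connected cross-sections with $\sec\ge1$ without shrinking.

### New results

A finite subgroup of $O(4)$ acting freely on $S^3$ is conjugate to a subgroup of $U(2)$ [Th, §4.4]. The first theorem therefore covers all of Zhou's groups.

**Theorem A.** *Let $\Gamma<U(2)$ be finite and act freely on $S^3$. For every $\delta\in(0,1)$, the minimal resolution of $\mathbb C^2/\Gamma$ carries a complete smooth metric with $\mathrm{Ric}\ge0$ which, outside a compact set, is isometric to the end of $C(S^3_\delta/\Gamma)$. Hence $\delta_\Gamma=1$ for every $\Gamma$.*

**Theorem B.** *Let $Y$ be a Gromov–Hausdorff limit of closed connected 3-manifolds with $\sec\ge K>1$ and volume at least $v>0$. Then $C(Y)$ is the unique asymptotic cone of a complete 4-manifold with $\mathrm{Ric}>0$.*

**Theorem C.** *For any finite $\Gamma<O(4)$, acting freely or not, the following are equivalent.*

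1. *$\Gamma\subset SO(4)$.*
2. *For every $\delta\in(0,1)$, $C(S^3_\delta/\Gamma)$ is the asymptotic cone of a complete 4-manifold with $\mathrm{Ric}\ge0$.*
3. *The flat cone $\mathbb R^4/\Gamma$ is a noncollapsed limit of complete 4-manifolds with $\mathrm{Ric}\ge0$.*
4. *For some $\delta\in(0,1]$, $C(S^3_\delta/\Gamma)$ is a noncollapsed Ricci limit.*

**Theorem D.** *Let $\kappa\in\mathbb R$. Every closed Riemannian 4-orbifold with isolated singularities and $\mathrm{Ric}>\kappa$ is a noncollapsed limit of closed smooth 4-manifolds with $\mathrm{Ric}>\kappa$.*

We do not decide whether the supremum $\delta_\Gamma=1$ is always attained. The second part of Zhou's question, on Ricci-flat metrics, remains open.

Like Zhou, we resolve the singularity one exceptional curve at a time. The new ingredient is Proposition 3.1, which performs one step with an arbitrarily small loss in $\delta$. We start from a Ricci-flat Kähler metric with cone angle at most $2\pi$ along the curve. Opening the angle through Kähler metrics creates negative Ricci curvature tangent to the curve. An explicit conformal factor compensates for it.

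## 2. Gluing tools

### 2.1. Warped products

Let $h$ be a metric on a surface with Gauss curvature $K_h$, or a metric of constant curvature $K_h=1$ on a 3-manifold. For a positive function $\Phi(u)$ put
$$g_\Phi=\frac{df^2}{\Phi(f^2)}+f^2h .$$
With $u=f^2$, the eigenvalues of the curvature operator on radial and tangential planes are
$$-\Phi'(u)\qquad\text{and}\qquad \frac{K_h-\Phi(u)}{u}. \tag{1}$$

**Lemma 2.1.** *Suppose $\Phi_-\ge\Phi_+$ on an interval. Within that interval one can pass smoothly from $g_{\Phi_-}$ (for smaller $f$) to $g_{\Phi_+}$ (for larger $f$), keeping any common lower bound on sectional or Ricci curvature.*

*Proof.* Take $\Phi=\chi\Phi_-+(1-\chi)\Phi_+$, with $\chi$ decreasing from $1$ to $0$. Since $\chi'(\Phi_--\Phi_+)\le0$, each quantity in (1) is at least the corresponding convex combination for $\Phi_\pm$. ∎

**Lemma 2.2.** *Let $K_h\ge1$ and $0<K<K_1$. The function $\Phi=1-K_1u$ can be changed on an arbitrarily small neighbourhood of $0$, keeping $\sec\ge K$, so that $\Phi=\sigma^2-Ku$ near $0$ for some $\sigma\in(0,1)$.*

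*Proof.* For small $u_1>0$ put $\sigma^2=1-(K_1-K)u_1/2$. Then $\sigma^2-Ku>1-K_1u$ near $u_1$. Apply Lemma 2.1 there. ∎

### 2.2. Logarithmic cutoff

The following is a standard case of local flexibility; see [BH].

**Lemma 2.3.** *Let $g_0,g_1$ have the same 1-jet along a submanifold $Z$, and coincide near the part of $Z$ outside a compact set. Suppose both satisfy the same strict lower bound on sectional or Ricci curvature. Then $g_0$ can be changed in an arbitrarily thin neighbourhood of $Z$, keeping this bound, so that it equals $g_1$ near $Z$. Common symmetries preserving $Z$ are retained.*

*Proof.* Let $r$ be the $g_0$-distance to $Z$. Put $\chi_\epsilon=\chi(\log r/\log\epsilon)$, where $\chi$ increases from $0$ on $(-\infty,1]$ to $1$ on $[2,\infty)$. Then
$$r|d\chi_\epsilon|+r^2|\nabla^2\chi_\epsilon|=O(1/|\log\epsilon|).$$
Also $g_1-g_0=O(r^2)$, with first derivatives $O(r)$. Hence $g_0+\chi_\epsilon(g_1-g_0)$ tends to $g_0$ in $C^1$ as $\epsilon\to0$. Its curvature tensor is $(1-\chi_\epsilon)\mathrm{Rm}(g_0)+\chi_\epsilon\mathrm{Rm}(g_1)+o(1)$. ∎

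### 2.3. Caps

Let $\Gamma$ act freely, and let $h_\Gamma$ be the metric of curvature $1$ on $S^3/\Gamma$. A **$\delta$-cap** for $\Gamma$ is a compact 4-orbifold with isolated singularities and $\mathrm{Ric}>0$ whose boundary has a collar
$$\Big([f_1,f_2]\times S^3/\Gamma,\ \ \frac{df^2}{1-f^2}+f^2h_\Gamma\Big),\qquad 1-f_2^2>\delta^2 .$$
The boundary is $\{f=f_2\}$. Call $\Gamma$ **fillable** if for every $\delta\in(0,1)$ it has a $\delta$-cap without singular points.

**Lemma 2.4.** *Let $o$ be an isolated singular point of a 4-orbifold with $\mathrm{Ric}>\kappa$, and suppose its local group $\Gamma$ is fillable. Then an arbitrarily small ball about $o$ can be replaced by a manifold diffeomorphic to a smooth cap for $\Gamma$, keeping $\mathrm{Ric}>\kappa$. The inserted region can have arbitrarily small diameter and volume.*

*Proof.* Choose $K>0$ with $3K>\kappa$. Apply Lemma 2.3 in normal coordinates to make the metric of constant curvature $2K$ near $o$. By Lemma 2.2 we may then assume that near $o$ it is $g_{\Phi_+}$, with $\Phi_+=\sigma^2-Ku$ and $\sigma<1$.

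Take a smooth $\sigma$-cap and multiply its lengths by a small $c>0$. It then has $\mathrm{Ric}>\kappa$. Its collar is $g_{\Phi_-}$ on $cf_1\le f\le cf_2$, where
$$\Phi_-=1-u/c^2>\sigma^2>\Phi_+ .$$
Join the two metrics by Lemma 2.1. ∎

## 3. Caps on a weighted blow-up

Let $\Gamma<U(2)$ be finite and act freely on $S^3$. Let $0<a\le b$. Suppose that
$$\alpha\cdot(z_1,z_2)=(e^{ia\alpha}z_1,e^{ib\alpha}z_2)$$
commutes with $\Gamma$ and induces an effective action of $S^1=\mathbb R/2\pi\mathbb Z$ on $S^3/\Gamma$. Define
$$X=(S^3/\Gamma\times\mathbb C)/S^1,\qquad \alpha\cdot(z,\zeta)=(\alpha\cdot z,e^{-i\alpha}\zeta).$$
This is the weighted blow-up of $\mathbb C^2/\Gamma$ with weights $(a,b)$.

The singular points of $X$ are the exceptional orbits in $\{\zeta=0\}$. The stabilizer of such an orbit is cyclic. It acts faithfully by rotations both on $\mathbb C$ and on the normal plane to the orbit in $S^3/\Gamma$. So $X$ has only isolated cyclic singularities.

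Put $s=|\zeta|^2$ and $x=1+s$. The map
$$(z,\zeta)\longmapsto(x,(\arg\zeta)\cdot z) \tag{2}$$
identifies $\{x>1\}\subset X$ with $(1,\infty)\times S^3/\Gamma$.

**Proposition 3.1.** *Suppose $a+b\le1$. For every $\delta\in(0,1)$, some domain $\{x\le R\}\subset X$ carries the metric of a $\delta$-cap.*

The proof occupies the rest of this section. Set
$$\beta=a+b\in(0,1],\qquad \lambda=(b-a)/\beta\in[0,1).$$

### 3.1. The metrics and their smoothness

On $S^3$ let $y=|z_1|^2-|z_2|^2$, $t=\arg z_1+\arg z_2$ and $\psi=\arg z_1-\arg z_2$. Put
$$D=x-\lambda y,\qquad G=1-y^2,\qquad\theta_1=dt+y\,d\psi,\qquad\theta_2=\lambda\,dt+x\,d\psi .$$
Then
$$x\theta_1-y\theta_2=D\,dt,\qquad \theta_2-\lambda\theta_1=D\,d\psi. \tag{3}$$
Let $F$ be smooth on $[1,\infty)$, with $F(1)=0$ and $F>0$ for $x>1$. Define
$$g_F=\frac DF\,dx^2+\frac FD\,\theta_1^2+Q,\qquad Q=\frac DG\,dy^2+\frac GD\,\theta_2^2 .$$
This is the orthotoric ansatz of [ACG] for $\lambda>0$, and Calabi's ansatz for $\lambda=0$. The choice $F_0=x^2-1$ gives a two-centre Gibbons–Hawking metric [GH]. We verify all the properties we need.

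The forms $\theta_1$ and $G\,d\psi$ are smooth on $S^3$. So is the tensor
$$\gamma=dy^2/G+G\,d\psi^2=4g_{S^3}-\theta_1^2 .$$
By (3),
$$Q=D\gamma+2\lambda\,\theta_1\,(G\,d\psi)+\lambda^2G\,\theta_1^2/D. \tag{4}$$
Thus $Q$ is smooth and nonnegative for $x\ge1$, and positive definite on $\ker\theta_1\subset TS^3$. Hence $g_F$ is a smooth metric on $(1,\infty)\times S^3$.

It is invariant under diagonal unitary matrices, and under all of $U(2)$ if $\lambda=0$. If $\lambda\ne0$, the commutation assumption forces $\Gamma$ to be diagonal. So $g_F$ is always $\Gamma$-invariant.

**Lemma 3.2.** *If $F'(1)=2/\beta$, then $g_F$ extends to a smooth orbifold metric on $X$.*

*Proof.* Write $\alpha=\arg\zeta$ and $D_1=1-\lambda y$. Pulling back by (2) replaces $\theta_1$ by $\theta_1+\beta D_1d\alpha$, and $\theta_2$ by $\theta_2-\beta\lambda s\,d\alpha$.

The forms $ds$ and $s\,d\alpha$ are smooth and vanish at $\zeta=0$. The form $G\theta_2$ is smooth. The function $F/s$ is smooth and equals $2/\beta$ at $s=0$. Therefore, up to a smooth tensor vanishing at $\zeta=0$, the pullback of $g_F$ is
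$$2\beta D_1\Big(\frac{ds^2}{4s}+s\,d\alpha^2\Big)+Q=2\beta D_1|d\zeta|^2+Q .$$
So the pullback extends smoothly, is nonnegative, and has rank at least four. It is $S^1$-invariant and annihilates the orbits. Hence it descends to an orbifold metric. ∎

### 3.2. Curvature

We compute on the dense set $x>1$, $|y|<1$, in the orthonormal coframe
$$e^1=\sqrt{D/F}\,dx,\quad e^2=\sqrt{F/D}\,\theta_1,\quad e^3=\sqrt{D/G}\,dy,\quad e^4=\sqrt{G/D}\,\theta_2 .$$

**Lemma 3.3.** *Write $F'=2x+2p(x)$. Then*
$$D\,\mathrm{Ric}(g_F)=\mathrm{diag}\Big(-p'+\frac pD,\ -p'+\frac pD,\ -\frac pD,\ -\frac pD\Big). \tag{5}$$
*The tensor $2\nabla^2x$ is block diagonal on the pairs $(e_1,e_3)$ and $(e_2,e_4)$, with blocks*
$$\frac1{D^2}\begin{pmatrix}F'D-F&\pm\lambda\sqrt{FG}\\ \pm\lambda\sqrt{FG}&F\end{pmatrix}. \tag{6}$$
*In particular, $\Delta v=(Fv')'/D$ for $v=v(x)$.*

*Proof.* Define $J$ by declaring $\alpha_1=\frac DFdx+i\theta_1$ and $\alpha_2=\frac DGdy+i\theta_2$ to have type $(1,0)$. By (3), the $(1,0)$-forms
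$$\frac{x\alpha_1-y\alpha_2}D=\frac{x\,dx}F-\frac{y\,dy}G+i\,dt,\qquad \frac{\alpha_2-\lambda\alpha_1}D=\frac{dy}G-\frac{\lambda\,dx}F+i\,d\psi$$
are closed, so $J$ is integrable. The fundamental form is
$$e^{12}+e^{34}=d(x+\lambda y)\wedge dt+d(xy)\wedge d\psi, \tag{7}$$
where $e^{ij}=e^i\wedge e^j$. So $g_F$ is Kähler.

The wedge product of the two closed forms is $\alpha_1\wedge\alpha_2/D$. Its squared norm is a constant multiple of $1/(FG)$. We have $d^cx=F\theta_1/D$ and $d^cy=G\theta_2/D$, where $dd^c=2i\partial\bar\partial$. The Ricci form is therefore
$$-\tfrac12dd^c\log(FG)=-d\Big(dt+\frac{p\,\theta_1}D\Big).$$
For any function $w(x)$, (3) gives
$$d\Big(\frac{w\,\theta_1}D\Big)=\Big(\frac{w'}D-\frac w{D^2}\Big)e^{12}+\frac w{D^2}e^{34}. \tag{8}$$
Taking $w=p$ proves (5).

Taking $w=F$ computes $dd^cx$, which corresponds to the $J$-invariant part of $2\nabla^2x$. This is the diagonal part of (6).

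By (7), the functions $x+\lambda y$ and $xy$ are Hamiltonians of holomorphic Killing fields, so their Hessians are $J$-invariant. Hence so is
$$x\nabla^2(x+\lambda y)-\lambda\nabla^2(xy)=D\nabla^2x-\lambda(dx\otimes dy+dy\otimes dx).$$
The $J$-anti-invariant part of $2\nabla^2x$ is therefore
$$\lambda\sqrt{FG}\,D^{-2}\,(e^1\otimes e^3+e^3\otimes e^1-e^2\otimes e^4-e^4\otimes e^2).$$
This proves (6). Finally, $\Delta x=F'/D$ and $|dx|^2=F/D$ give the formula for $\Delta v$. ∎

We will also use the four-dimensional conformal formula
$$\mathrm{Ric}(e^{-2v}g)=\mathrm{Ric}(g)+2\nabla^2v+2\,dv\otimes dv+(\Delta v-2|dv|^2)\,g. \tag{9}$$

### 3.3. A cap with a cone angle

Take $F=F_0=x^2-1$, so that $g_{F_0}$ is Ricci-flat by (5). In this case
$$F'D-F-\lambda^2G=D^2+1-\lambda^2>0,$$
so (6) gives $\nabla^2x\ge0$. Since $x-1\le D\le2x$, we also have $\Delta x\ge1$ and $|dx|^2\le2x$.

Fix $c\in(0,1/10]$ with $(1-c)/(1+c)>\delta$. For $0<\varepsilon<c/4$ put
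$$v_0=\log(1+\varepsilon x),\qquad \ell=v_0'=\frac{\varepsilon}{1+\varepsilon x},\qquad \hat g_0=\varepsilon e^{-2v_0}g_{F_0}.$$
Since $v_0''=-\ell^2$, formula (9) gives, on $1<x\le c/\varepsilon$,
$$\mathrm{Ric}(\hat g_0)=2\ell\,\nabla^2x+(\ell\Delta x-3\ell^2|dx|^2)\,g_{F_0}\ \ge\ \ell(1-6\ell x)\,g_{F_0}>0. \tag{10}$$

Put $\xi=\varepsilon x$ and let $\varepsilon\to0$. By (4), on the collar $c/2\le\xi\le c$ the metric $\hat g_0$ converges smoothly to
$$\frac{d\xi^2/\xi+4\xi\,h_\Gamma}{(1+\xi)^2}=\frac{df^2}{1-f^2}+f^2h_\Gamma,\qquad f=\frac{2\sqrt\xi}{1+\xi}. \tag{11}$$
This metric has curvature $1$, and $\sqrt{1-f^2}=(1-\xi)/(1+\xi)>\delta$.

There is a $C^2$-open neighbourhood $\mathcal U$ of (11) such that a fixed cutoff changes any metric in $\mathcal U$ to (11) near $\xi=c$. The cutoff leaves the metric unchanged near $\xi=c/2$ and keeps $\mathrm{Ric}>0$. **Fix $\varepsilon$** so small that the restriction of $\hat g_0$ to the collar lies in $\mathcal U$.

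### 3.4. Removing the cone angle

Put $p_0=1/\beta-1$. The hypothesis $a+b\le1$ says that $p_0\ge0$. Put $\Lambda=1/(1-\lambda)$, so that $1/D\le\Lambda$. For $\eta>0$ define functions of $s=x-1$ by
$$p=\frac{p_0}{\sqrt{1+s/\eta}},\qquad P=\int_0^sp=\frac{2p_0s}{1+\sqrt{1+s/\eta}},$$
$$F=F_0+2P,\qquad v=v_0+\Lambda\int_0^s\frac PF .$$
Let
$$\hat g_\eta=\varepsilon e^{-2v}g_F .$$
We have $F'=2x+2p$ and $F'(1)=2/\beta$, and $P/F$ is smooth at $s=0$. By Lemma 3.2, $\hat g_\eta$ is a smooth orbifold metric on $X$.

The formulas for $p$ and $P$ give
$$p'\le0,\qquad sp\le P\le2sp,\qquad P\le p_0s,\qquad P\le2p_0\sqrt{\eta s}. \tag{12}$$

**Claim.** *There is $s_0>0$, independent of $\eta$, such that $\mathrm{Ric}(\hat g_\eta)>0$ on $\{s\le s_0\}$.*

*Proof.* Let $0<s\le1$. All $O(\cdot)$ terms below are uniform in $\eta$. By (12), we have $2s\le F\le(3+2p_0)s$, and $v'=\ell+\Lambda P/F$ is positive and uniformly bounded. In particular $|dv|^2=O(s)$.

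Put $k=Fv'$, so that $Fv''=k'-F'v'$. Substitute (5) and (6) into (9). In the $g_F$-orthonormal frame we obtain
$$D\,\mathrm{Ric}(\hat g_\eta)=\mathrm{diag}(A_1,A_2,A_3,A_3)+O(\sqrt s),$$
where
$$A_1=-p'+\frac pD+3k'-F'v',\qquad A_2=-p'+\frac pD+k'+F'v',\qquad A_3=k'-\frac pD .$$
Since $k=F\ell+\Lambda P$,
$$k'=F'\ell+\Lambda p+O(s).$$
Next, (12) gives
$$sF'=2s+2s^2+2sp\le F+s^2\le\tfrac32F .$$
Together with $P\le2sp$, this yields $PF'/F\le3p$. Hence
$$0\le F'v'\le F'\ell+3\Lambda p .$$
Using $p\ge0$, $p'\le0$ and $1/D\le\Lambda$, we conclude that
$$A_1\ge2F'\ell-O(s),\qquad A_2,\ A_3\ge F'\ell-O(s).$$
Finally, $F'\ell\ge2\varepsilon/(1+c)\ge\varepsilon$. Thus
$$D\,\mathrm{Ric}(\hat g_\eta)\ge(\varepsilon-O(\sqrt s))\,g_F .$$
This inequality extends by continuity to $s=0$ and to $|y|=1$. The claim follows. ∎

Now let $\eta\to0$. By (12), $0\le v-v_0\le2\Lambda p_0\sqrt{\eta s}$. Also $p$ and $P$ tend to zero smoothly on compact subsets of $\{s>0\}$. So $\hat g_\eta\to\hat g_0$ smoothly on $1+s_0\le x\le c/\varepsilon$.

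By (10) and the claim, for small $\eta$ we have $\mathrm{Ric}(\hat g_\eta)>0$ on all of $\{x\le c/\varepsilon\}$, and the restriction to the collar lies in $\mathcal U$. Cutting off to (11) gives a $\delta$-cap. This proves Proposition 3.1. ∎

## 4. Proofs of Theorems A and D

**Proposition 4.1.** *Every finite $\Gamma<U(2)$ acting freely on $S^3$ is fillable. The interiors of the caps can be taken diffeomorphic to the minimal resolution of $\mathbb C^2/\Gamma$.*

*Proof.* **Cyclic groups.** We use induction on $n=|\Gamma|$. For $n=1$, take small geodesic balls in $S^4$.

For $n\ge2$, we may assume that $\Gamma$ is generated by $\mathrm{diag}(e^{2\pi i/n},e^{2\pi iq/n})$, with $1\le q<n$ and $\gcd(q,n)=1$. Take $(a,b)=(1/n,q/n)$, so that $a+b\le1$. The circle acts freely where $z_1\neq0$, and has stabilizer of order $q$ on $\{z_1=0\}$.

Thus $X$ has at most one singular point, and its group is cyclic of order $q<n$. Apply Proposition 3.1. Then remove the singular point by the induction hypothesis and Lemma 2.4 with $\kappa=0$.

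**Noncyclic groups.** We first check that $-I\in\Gamma$. If $|\Gamma|$ were odd, its image in $PU(2)\cong SO(3)$ would be cyclic. Then $\Gamma$ would be abelian, hence diagonalizable, hence cyclic by freeness. So $\Gamma$ contains an involution, and by freeness this is $-I$.

The scalar matrices in $\Gamma$ therefore form a group of order $m\ge2$. Take $a=b=1/m$. The resulting circle action is effective, and $a+b\le1$. Apply Proposition 3.1, and remove the cyclic singular points by Lemma 2.4.

**Diffeomorphism type.** By the formula in Lemma 3.2, the metric is Hermitian at each singular point of $X$. So we may use unitary frames in Lemma 2.4. Each insertion is then, smoothly, the minimal resolution of that point.

By the standard description of quotient singularities [Br], minimally resolving the singular points of $X$ gives the minimal resolution of $\mathbb C^2/\Gamma$. The curve $\{\zeta=0\}$ becomes an end of the Hirzebruch–Jung chain in the cyclic case, and the central curve otherwise. ∎

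**Proof of Theorem A.** Take a smooth $\delta$-cap from Proposition 4.1. On its collar, $\Phi_-=1-u>\delta^2$. The constant function $\Phi_+=\delta^2$ defines the cone $C(S^3_\delta/\Gamma)$, which has $\mathrm{Ric}\ge0$ by (1). Attach the end of this cone by Lemma 2.1. ∎

**Proof of Theorem D.** Each local group acts freely on $S^3$, so it is conjugate into $U(2)$ and is fillable. Apply Lemma 2.4 at every singular point, with the sizes of the removed and inserted regions tending to zero. Distances and volumes converge. ∎

## 5. Proof of Theorem B

We use three published results.

**(S)** (Simon [Si].) Suppose closed 3-manifolds with $\sec\ge0$, uniformly bounded diameter and volume at least $v>0$ converge to $Y$. Then their Ricci flows exist for a uniform time $T$. For $t\in(0,T)$, a subsequence converges smoothly to a Ricci flow $(N,h(t))$ on a closed manifold. Moreover $(N,h(t))\to Y$ in the Gromov–Hausdorff sense as $t\to0$.

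**(E)** (Deruelle [De]; Gianniotis–Schulze [GS, §6].) Let $(N,h)$ be a smooth quotient of $S^3$ with $\sec_h>1$. Then there is a complete 4-orbifold with positive curvature operator and at most one singular point whose end is asymptotic to $dr^2+r^2h$ in the scale-invariant $C^4$ sense.

**(P)** (Perelman [Pe].) Suppose two manifolds with $\mathrm{Ric}>0$ have isometric compact boundaries, and the sum of their outward second fundamental forms is positive definite. Then the glued metric can be smoothed near the seam, keeping $\mathrm{Ric}>0$.

**Step 1: a path of cross-sections.** Apply (S). By Hamilton [Ha], the bound $\sec\ge K$ is preserved by the three-dimensional Ricci flow, and $N$ is a spherical space form.

The volume $V(t)$ is decreasing, and it is bounded by Bishop's inequality. So it has a limit $V_0>0$ as $t\to0$. The metrics
$$\bar h(t)=(V_0/V(t))^{2/3}h(t)$$
have volume $V_0$ and converge to $Y$. For some $t_0>0$ and $K'>1$, they satisfy $\sec\ge K'$ on $(0,t_0]$.

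**Step 2: a compact filling.** Choose $c>1$ with $c^2<K'$, and apply (E) to $c^2\bar h(t_0)$. Remove the singular point, if there is one, by Lemma 2.4 and Proposition 4.1.

Truncate the resulting manifold at $r=R$, and rescale it so that its boundary has volume $V_0$. As $R\to\infty$, the boundary metric tends to $\bar h(t_0)$ in $C^2$, and the principal curvatures tend to $c$. For large $R$ we obtain a compact manifold $W$ with $\mathrm{Ric}>0$, boundary metric $h_0$, and principal curvatures at least some $c'>1$.

Join $h_0$ to $\bar h(t_0)$ by the volume-normalized straight segment, and then follow $\bar h(t)$ as $t\downarrow0$. For $R$ large, this gives after reparametrization a smooth path $h_s$, $s\in[0,\infty)$, with
$$\mathrm{vol}(h_s)=V_0,\qquad \sec(h_s)\ge K''>1,\qquad (N,h_s)\to Y\ \text{ as }s\to\infty .$$

**Step 3: the end.** We use the slow variation method of Colding and Naber [CN]. By Moser's argument, we may pull back by diffeomorphisms so that the volume form of $h_s$ is constant. Then $\mathrm{tr}_h\dot h=0$, where the dot denotes $\partial_s$.

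Fix $\eta\in(0,1)$ with $\eta^2<K''-1$. By traversing each unit interval slowly enough, we may also assume that $|\dot h|,|\ddot h|,|\mathrm{div}\,\dot h|\le\eta$, with norms taken in $h_s$.

For $r\ge r_0$ put
$$L=\log r,\qquad f=r(1+1/L),\qquad s(r)=\log L-\log\log r_0,\qquad g=dr^2+f^2h_{s(r)} .$$
Below, $o(1)$ is uniform on $r\ge r_0$ as $r_0\to\infty$. We have $s'=1/(rL)$ and $f''=-(1+o(1))/(rL^2)$. The shape operator of the level sets is
$$A=\frac{f'}fI+\frac{s'}2h^{-1}\dot h .$$
So $rA=I+o(1)$ and $r^2\partial_rA=-I+o(1)$.

For a $g$-unit vector $e$ tangent to $N$, the Riccati, Codazzi and Gauss equations give
$$\mathrm{Ric}(\partial_r,\partial_r)=-3\frac{f''}f-\frac{s'^2}4|\dot h|^2\ge\frac{3-\eta^2/4-o(1)}{r^2L^2},$$
$$|\mathrm{Ric}(\partial_r,e)|=\frac{s'}2\,|(\mathrm{div}\,\dot h)(e)|\le\frac{\eta}{2r^2L},$$
$$\mathrm{Ric}(e,e)=\mathrm{Ric}_h(e,e)-g\big((\partial_rA+(\mathrm{tr}A)A)e,e\big)\ge\frac{2K''-2-o(1)}{r^2}.$$
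By the choice of $\eta$, these inequalities imply $\mathrm{Ric}(g)>0$ for large $r_0$.

Multiply lengths in $W$ by $f(r_0)$. Its boundary is then isometric to $\{r=r_0\}$. Its principal curvatures are at least $c'/f(r_0)$, which exceeds every eigenvalue of $A(r_0)$ when $r_0$ is large. By (P), we obtain a complete manifold with $\mathrm{Ric}>0$.

**Step 4: the asymptotic cone.** Fix $B>1$ and let $R\to\infty$. On $R/B\le r\le BR$, the parameter $s$ varies by $o(1)$, and $f/r\to1$. After rescaling lengths by $R^{-1}$, this annulus is $(1+o(1))$-bi-Lipschitz to the corresponding annulus in $C(N,h_{s(R)})$. The region inside it has rescaled diameter at most $2/B+o(1)$.

Since $(N,h_{s(R)})\to Y$ and $B$ is arbitrary, the rescaled manifolds converge to $C(Y)$. ∎

## 6. Proof of Theorem C

We need a spherical variant of the smoothing theorem of Lebedeva, Matveev, Petrunin and Shevchishin [LMPS]. The use of convex hypersurfaces at the vertices follows their idea.

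**Lemma 6.1.** *Let $\Gamma<SO(4)$ be finite and $0<K<1$. Then $S^3/\Gamma$ is a noncollapsed limit of closed smooth 3-manifolds with $\sec\ge K$.*

*Proof.* Point stabilizers are finite subgroups of $SO(3)$, so the singular set is a finite geodesic graph, possibly with closed components. Add vertices so that every edge has distinct endpoints and length less than $\pi$.

Along an open edge, the local group is a rotation group $\mathbb Z_k$. Near a vertex, the metric is $d\tau^2+\sin^2\tau\,h_\Sigma$. Here $\Sigma$ is a 2-sphere of curvature $1$ with one cone point for each incident edge.

*Step 1: a warped product along each edge.* For an edge of length $L$, consider
$$\phi_0(\tau)=\min\{\sin\tau,\sin(L-\tau)\},\qquad 0\le\tau\le L.$$
It satisfies $\phi_0''+\phi_0\le0$ as a distribution. Smooth its corner by convolution with a narrow even kernel $\varrho\ge0$, normalized by $\int\varrho(\tau)\cos\tau\,d\tau=1$. This convolution fixes sines and cosines.

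The result $\phi$ equals $\phi_0$ away from $L/2$, is symmetric about $L/2$, and satisfies $\phi''+\phi\le0$. On $[0,L/2]$ we have $\phi'\ge0$, so $\phi^2+\phi'^2$ is nonincreasing there. Hence $\phi^2+\phi'^2\le1$ everywhere. Thus $d\tau^2+\phi^2g_{S^2}$ is a smooth metric on $S^3$ with $\sec\ge1$, round near both poles.

Use Fermi coordinates to identify a neighbourhood of a meridian in this metric with a neighbourhood of a lift of the edge. The two metrics are rotation invariant, have the same 1-jet along the arc, and coincide near its endpoints. Apply Lemma 2.3, keeping $\sec>K$. Each open edge now has a neighbourhood
$$\big((0,L)\times B,\ d\tau^2+\phi^2h_B\big),$$
where $B$ is a small disc about a cone point of $S^2/\mathbb Z_k$. We take these neighbourhoods disjoint.

*Step 2: smoothing the edges.* Write
$$h_B=\frac{df^2}{\Phi(f^2)}+f^2d\theta^2,\qquad \Phi(u)=k^{-2}-u,\qquad\theta\in\mathbb R/2\pi\mathbb Z .$$
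Add $(1-k^{-2})\chi(u)$ to $\Phi$, where $\chi$ is nonincreasing, equals $1$ near $0$, and has very small support. The new metric on $B$ is smooth, with curvature $K_B=-\Phi'\ge1$.

The curvature eigenvalues of the warped product are $-\phi''/\phi$ and $(K_B-\phi'^2)/\phi^2$. Both remain at least $1$. Near each vertex the metric is now $d\tau^2+\sin^2\tau\,h$, where $h$ is a smooth metric on $S^2$ with $K_h\ge1$.

*Step 3: smoothing the vertices.* By Lemma 2.2 with $K_1=1$, we can change the metric very near a vertex, keeping $\sec\ge K$, to
$$d\tau^2+K^{-1}\sin^2(\sqrt K\tau)\,\sigma^2h,\qquad\sigma<1 .$$
The metric $\sigma^2h$ has curvature greater than $1$. By Pogorelov's solution of the Weyl problem in the sphere [Po], such a metric embeds smoothly and isometrically in $S^3$ as the boundary of a convex body in an open hemisphere. So a neighbourhood of the vertex is isometric to a convex conical hypersurface in the 4-sphere of curvature $K$.

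Central projection to the tangent space at the vertex preserves convexity. In suitable linear coordinates, the projected hypersurface is the graph of a convex 1-homogeneous function $w$ that is smooth and positive away from $0$.

Replace $w$ by $\vartheta\circ w$, where $\vartheta$ is smooth, convex, nondecreasing, constant near $0$, and equal to the identity outside a small neighbourhood of $0$. The new hypersurface is smooth and convex. By the Gauss equation it has $\sec\ge K$.

*Convergence.* Step 1 is an arbitrarily small $C^0$ change. Step 2 decreases the metric. For the reverse estimate, collapse the support of $\chi$ radially to the centre of $B$, keeping $\partial B$ fixed. As the support shrinks, this map tends to the identity and is $(1+o(1))$-Lipschitz from the new metric to the old one. Step 3 changes finitely many regions of arbitrarily small diameter.

So the smooth manifolds converge to $S^3/\Gamma$. Their volumes are bounded below, because the metric is unchanged away from the singular set. ∎

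**Proof of Theorem C.**

(1)⇒(2). Choose $K\in(\delta^2,1)$. By Lemma 6.1, $S^3_\delta/\Gamma$ is a noncollapsed limit of manifolds with $\sec\ge K/\delta^2>1$. Apply Theorem B.

(2)⇒(3). Let $\delta\uparrow1$, and take a diagonal sequence of rescalings of the manifolds in (2). It converges to $\mathbb R^4/\Gamma$, and it is noncollapsed by volume convergence.

(3)⇒(4). Take $\delta=1$.

(4)⇒(1). An element of $O(4)$ with determinant $-1$ fixes a unit vector. If $\Gamma$ contains such an element, the stabilizer $H<O(3)$ of that vector is not contained in $SO(3)$.

The tangent cone of $C(S^3_\delta/\Gamma)$ along the corresponding ray is $\mathbb R\times C(S^2/H)$, and it is again a noncollapsed Ricci limit. Bruè, Pigati and Semola proved that if $\mathbb R\times C(Z^2)$ is a noncollapsed Ricci limit, then $Z$ is homeomorphic to $S^2$ [BPS, Theorem 1.6]. But $S^2/H$ has boundary if $H$ contains a reflection, and is nonorientable otherwise. This is a contradiction. ∎

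## References

[ACG] V. Apostolov, D. Calderbank, P. Gauduchon, *The geometry of weakly self-dual Kähler surfaces*, Compositio Math. 135 (2003).

[BH] C. Bär, B. Hanke, *Local flexibility for open partial differential relations*, Comm. Pure Appl. Math. 75 (2022).

[Br] E. Brieskorn, *Rationale Singularitäten komplexer Flächen*, Invent. Math. 4 (1968).

[BPS] E. Bruè, A. Pigati, D. Semola, *Topological regularity and stability of noncollapsed spaces with Ricci curvature bounded below*, arXiv:2405.03839.

[CN] T. Colding, A. Naber, *Characterization of tangent cones of noncollapsed limits with lower Ricci bounds and applications*, Geom. Funct. Anal. 23 (2013).

[dBS] M. de Borbon, C. Spotti, *Asymptotically conical Calabi–Yau metrics with cone singularities along a compact divisor*, Int. Math. Res. Not. (2021).

[De] A. Deruelle, *Smoothing out positively curved metric cones by Ricci expanders*, Geom. Funct. Anal. 26 (2016).

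[GH] G. Gibbons, S. Hawking, *Gravitational multi-instantons*, Phys. Lett. B 78 (1978).

[GS] P. Gianniotis, F. Schulze, *Ricci flow from spaces with isolated conical singularities*, Geom. Topol. 22 (2018); arXiv:1610.09753.

[Ha] R. Hamilton, *Three-manifolds with positive Ricci curvature*, J. Differential Geom. 17 (1982); *Four-manifolds with positive curvature operator*, ibid. 24 (1986).

[Kr] P. Kronheimer, *The construction of ALE spaces as hyper-Kähler quotients*, J. Differential Geom. 29 (1989).

[LMPS] N. Lebedeva, V. Matveev, A. Petrunin, V. Shevchishin, *Smoothing 3-dimensional polyhedral spaces*, Electron. Res. Announc. Math. Sci. 22 (2015).

[Pe] G. Perelman, *Construction of manifolds of positive Ricci curvature with big volume and large Betti numbers*, in Comparison Geometry, MSRI Publ. 30 (1997).

[Po] A. V. Pogorelov, *Extrinsic Geometry of Convex Surfaces*, Amer. Math. Soc., 1973.

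[Se] D. Semola, *The large scale structure of complete 4-manifolds with nonnegative Ricci curvature and Euclidean volume growth*, arXiv:2501.07125.

[Si] M. Simon, *Ricci flow of non-collapsed three manifolds whose Ricci curvature is bounded from below*, J. Reine Angew. Math. 662 (2012).

[Su] I. Şuvaina, *ALE Ricci-flat Kähler metrics and deformations of quotient surface singularities*, Ann. Global Anal. Geom. 41 (2012).

[Th] W. Thurston, *Three-Dimensional Geometry and Topology*, Vol. 1, Princeton Univ. Press, 1997.

[Wr] E. Wright, *Quotients of gravitational instantons*, Ann. Global Anal. Geom. 41 (2012).

[Zh] S. Zhou, *A family of 4-manifolds with nonnegative Ricci curvature and prescribed asymptotic cone*, arXiv:2406.02279.
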